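\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\vare}{\varepsilon}

\title{Solid Ideals and Uniqueness Sets on the Bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ideal of polynomials is solid if it is closed under domination on
the torus. We use such ideals to give a short proof of the theorem of
Agler, McCarthy and Stankus that the solutions of a minimal extremal
Pick problem on the bidisk agree exactly on the zero set of a toral
polynomial. The proof does without distinguished varieties,
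{\L}ojasiewicz's inequality, and the structure theory of rational inner
functions. It also describes the uniqueness set of every solvable
problem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We write $\D$ for the open unit disk, $\T$ for its boundary, and
$H^\infty(\D^2)$ for the bounded holomorphic functions on the bidisk,
with the supremum norm. The zero set in $\C^2$ of a polynomial $p$ is
$Z_p$, and the common zero set of an ideal $I$ is $Z(I)$.

A Pick problem asks for a function in the closed unit ball of
$H^\infty(\D^2)$ with given values at finitely many nodes. Its
uniqueness set $\U$ consists of the points at which all solutions take
the same value. J.~Agler, J.E.~McCarthy and M.~Stankus proved in
\cite[Thm.~4.2]{ams} that if the problem is minimal and extremal, then
$\U=Z_p\cap\D^2$ for a toral polynomial $p$. We reprove this as
Theorem~\ref{main}.

It follows quickly from the existence of rational solutions
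\cite{am99,bt} that $\U$ is cut out by polynomials. The difficulty is to
exclude isolated points and atoral curves. In \cite{ams} this is done by
averaging a finite family of rational inner solutions and perturbing the
average. That proof draws on four further results: the theorem that $\U$
contains a distinguished variety through the nodes
\cite[Thm.~4.1]{am05}; the finiteness of the singular set of a rational
inner function, deduced from W.~Rudin's representation \cite{rud}; a
dimension criterion for atorality \cite[Thm.~2.4]{ams}; and
{\L}ojasiewicz's inequality. It is the only earlier proof known to us.
Among later work, D.~Scheinker \cite{sch} constructs problems with
prescribed uniqueness sets by perturbing rational inner functions that
are regular on the closed polydisk, and {\L}.~Kosi\'nski and
J.E.~McCarthy \cite{km} study uniqueness sets of three point problems in
higher dimensions.

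We also start from rational solutions, but cite none of those four
results. Instead of constructing one perturbation, we consider all the
polynomials by which some solution can be perturbed. They form an ideal
$I$, and $\U$ consists of $Z(I)\cap\D^2$ and the nodes. Membership of $g$
in $I$ depends only on the size of $|g|$ on $\T^2$. This property alone
forces the greatest common divisor of $I$ to be toral, and rules out
isolated zeros in $\D^2$. Finally, for a minimal extremal problem, a
single convex combination shows that the nodes lie in $Z(I)$.

Several ingredients are borrowed. Averaging and then perturbing is the
strategy of \cite{ams}, and the condition $|\phi|+|g|\le1$ is familiar
from the description of the extreme points of the ball of
$H^\infty(\D)$ \cite{dlr}. Lemma~\ref{toral} tests a polynomial against
its reflection and a partial derivative, as does the proof of
\cite[Thm.~2.4]{ams}. It is a relative of the sign change criterion of
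real algebraic geometry \cite[Thm.~4.5.1]{bcr}, and the gradient
estimate in its proof is usually named after G.~Glaeser \cite{gla}.
Solid ideals are analogues of the convex ideals of real algebra.
G.~Knese \cite[Sec.~8]{kne} has studied the ideal of polynomials
dominated on $\T^2$ by a fixed polynomial, and he too discards the
factors of a one variable polynomial that do not vanish on $\T$.

Section~\ref{solid} treats solid ideals, and makes no reference to
interpolation. Section~\ref{pick} applies them to the Pick problem.

\section{Solid Ideals and Toral Polynomials in $\C^2$}
\label{solid}

We use the definition of torality in \cite{ams}. A function on $Z_p$ is
\emph{holomorphic} if it is locally the restriction of a holomorphic
function on an open subset of $\C^2$. The polynomial $p$ is
\emph{toral} if every holomorphic function on $Z_p$ that vanishes on
$Z_p\cap\T^2$ vanishes identically. The zero polynomial is toral, by
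Cauchy's formula. A nonzero polynomial whose irreducible factors are all
toral is toral, as one sees by restricting to each component.

To verify this definition we need one textbook fact about plane curves
\cite[Ch.~II]{gri}: if $a$ is irreducible, then $Z_a$ has finitely many
singular points, and their complement is a connected Riemann surface
that is dense in $Z_a$.

\begin{definition}
For $f,g\in\C[z_1,z_2]$, write $f\prec g$ if $|f|\le C|g|$ on $\T^2$ for
some constant $C$. An ideal $I$ of $\C[z_1,z_2]$ is \emph{solid} if
$f\prec g$ and $g\in I$ imply $f\in I$.
\end{definition}

\begin{lemma}
\label{toral}
Let $a\in\C[z_1,z_2]$ be irreducible, and suppose that $a$ divides every
polynomial $f$ with $f\prec a$. Then $a$ is toral.
\end{lemma}

\begin{proof}
It is enough to show that $Z_a\cap\T^2$ is uncountable. Indeed, a
holomorphic function on $Z_a$ with uncountably many zeros vanishes on
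the nonsingular part by the identity theorem, and then everywhere by
continuity.

Let $d_j$ be the degree of $a$ in $z_j$. The polynomial
\[
a^\sim(z)=z_1^{d_1}z_2^{d_2}\,\overline{a(1/\bar z_1,1/\bar z_2)}
\]
has the same modulus as $a$ on $\T^2$, so $a$ divides it. Its degree in
each $z_j$ is at most $d_j$, so $a^\sim=\gamma^2a$ for some
$\gamma\in\T$. This identity says that
\[
A(\theta)=\gamma\,e^{-i(d_1\theta_1+d_2\theta_2)/2}\,
a(e^{i\theta_1},e^{i\theta_2})
\]
is real for all $\theta\in\R^2$. Being periodic, $A$ and its derivatives
are bounded.

Suppose that $Z_a\cap\T^2$ is countable. The complement of a countable
subset of $\R^2$ is connected, so $A$ does not change sign. Replacing
$\gamma$ by $-\gamma$ if necessary, we have $A\ge0$. Fix $j$ with
$d_j>0$, let primes denote derivatives in $\theta_j$, and let $M>0$ be a
bound for $|A''|$. By Taylor's theorem,
\[
0\le A(\theta)+tA'(\theta)+\tfrac12Mt^2\qquad(t\in\R),
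\]
and therefore $(A')^2\le2MA$. Differentiating the definition of $A$, we
find that at $z=(e^{i\theta_1},e^{i\theta_2})$,
\[
\Bigl|\frac{\partial a}{\partial z_j}\Bigr|
\ \le\ |A'|+\frac{d_j}{2}A\ \le\ C\sqrt A\ =\ C\sqrt{|a|},
\]
with $C$ independent of $\theta$. Thus
$(\partial a/\partial z_j)^2\prec a$. So $a$ divides this square and,
being irreducible, divides $\partial a/\partial z_j$. That is
impossible, because $\partial a/\partial z_j$ is nonzero and has degree
$d_j-1$ in $z_j$.
\end{proof}

\begin{prop}
\label{ideal}
If $I$ is a solid ideal of $\C[z_1,z_2]$, then there is a toral
polynomial $p$ such that $Z(I)\cap\D^2=Z_p\cap\D^2$.
\end{prop}

\begin{proof}
If $I=\{0\}$, take $p=0$. Otherwise let $p$ be the greatest common
divisor of the elements of $I$. Then $I=pJ$, where $J$ is an ideal whose
elements have no nonconstant common factor.

Let $a$ be an irreducible factor of $p$, and choose $g\in J$ not
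divisible by $a$. If $f\prec a$, then $(p/a)fg\prec pg$, so $(p/a)fg$
lies in $I$ and is divisible by $p$. Hence $a$ divides $fg$, and so
divides $f$. By Lemma~\ref{toral}, $a$ is toral. Therefore $p$ is toral.

By Gauss's lemma, the elements of $J$ have greatest common divisor $1$
in the principal ideal domain $\C(z_1)[z_2]$. Writing $1$ as a
combination of them and clearing denominators, we obtain a nonzero
$r\in J\cap\C[z_1]$. Let $r_0$ be what remains of $r$ when all factors
$z_1-\alpha$ with $|\alpha|<1$ are deleted. Those factors are bounded
away from zero on $\T$, so $pr_0\prec pr$, and $pr_0\in I$. Consequently
\[
Z_p\subseteq Z(I)\subseteq Z_p\cup Z_{r_0},
\]
and $Z_{r_0}$ does not meet $\D^2$.
\end{proof}

\section{Application to the Pick Problem}
\label{pick}

The data of a Pick problem are a set
$\Lambda=\{\lambda_1,\dots,\lambda_N\}$ of distinct \emph{nodes} in
$\D^2$, and \emph{values} $w_1,\dots,w_N\in\C$. A \emph{solution} is a
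function $\phi\in H^\infty(\D^2)$ with $\|\phi\|\le1$ and
$\phi(\lambda_i)=w_i$ for all $i$. A solvable problem is \emph{extremal}
if all its solutions have norm $1$. An extremal problem is
\emph{minimal} if deleting any one node leaves a problem that is not
extremal. The \emph{uniqueness set} $\U$ is the set of points of $\D^2$
at which all solutions agree.

We identify a function in $H^\infty(\D^2)$ with its radial limits, which
exist almost everywhere on $\T^2$; its norm is the essential supremum of
their modulus \cite{rud}. From interpolation theory we use only the
following result, which is also the starting point in \cite{ams}. It
goes back to Agler, and proofs are in \cite{am99,bt}. (The solution can
be taken to be inner, but we do not need this.)

\begin{theorem}
\label{rational}
Every solvable Pick problem on $\D^2$ has a solution that is a quotient
of two polynomials, the denominator having no zeros in $\D^2$.
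\end{theorem}

The second assertion of the next theorem is \cite[Thm.~4.2]{ams}.

\begin{theorem}
\label{main}
For every solvable Pick problem on $\D^2$ there is a toral polynomial
$p$ such that
\[
\U=\Lambda\cup(Z_p\cap\D^2).
\]
If the problem is minimal and extremal, then $\U=Z_p\cap\D^2$.
\end{theorem}

\begin{proof}
Let $I$ be the set of polynomials $g$ for which there exist a solution
$\phi$ and a number $\vare>0$ with
\begin{equation}
\label{room}
|\phi|+\vare|g|\le1\qquad\text{a.e.\ on }\T^2 .
\end{equation}
Clearly $0\in I$, and if $f\prec g$ and $g\in I$, then $f\in I$. In
particular, $I$ is closed under multiplication by polynomials. The
average of two solutions is a solution, so averaging two inequalities of
the form \eqref{room} shows that $I$ is closed under addition. Thus $I$
is a solid ideal. Since $\Lambda\subseteq\U$, Proposition~\ref{ideal}
reduces the theorem to three claims:
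\begin{itemize}
\item[(i)] $Z(I)\cap\D^2\subseteq\U$;
\item[(ii)] $\U\setminus\Lambda\subseteq Z(I)$;
\item[(iii)] if the problem is minimal and extremal, then
$\Lambda\subseteq Z(I)$.
\end{itemize}

(i) Let $\mu\in\D^2\setminus\U$, so that two solutions take different
values at $\mu$. Adjoin $\mu$ as a node, with each of these values in
turn. Theorem~\ref{rational} gives rational solutions $\phi_1,\phi_2$ of
the original problem with $\phi_1(\mu)\ne\phi_2(\mu)$. Put
\[
\phi=\frac{\phi_1+\phi_2}{2},\qquad
\frac qr=\frac{\phi_1-\phi_2}{2},
\]
where $q$ and $r$ are polynomials, scaled so that $0<|r|\le1$ on $\D^2$.
By the parallelogram law,
$|\phi|^2+|q|^2\le|\phi|^2+|q/r|^2\le1$ on $\D^2$. Hence
\[
|\phi|\le\sqrt{1-|q|^2}\le1-\tfrac12|q|^2
\]
on $\D^2$, and so almost everywhere on $\T^2$. Thus $q^2\in I$. As
$q(\mu)\ne0$, we get $\mu\notin Z(I)$.

\medskip
(ii, iii) Let $\mu\in\D^2\setminus Z(I)$. Multiplying an element of $I$
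that is nonzero at $\mu$ by a suitable polynomial, we obtain $g\in I$
that equals $1$ at $\mu$ and vanishes at every node other than $\mu$.
Take $\phi$ and $\vare$ as in \eqref{room}. Then $\|\phi+tg\|\le1$ for
all complex $t$ with $|t|\le\vare$.

If $\mu$ is not a node, then $\phi$ and $\phi+\vare g$ are solutions
that differ at $\mu$, so $\mu\notin\U$. This proves (ii).

Suppose instead that $\mu=\lambda_k$, and that the problem is minimal
and extremal. By minimality there is $\psi\in H^\infty(\D^2)$ with
$\|\psi\|<1$ and $\psi(\lambda_i)=w_i$ for $i\ne k$. (If $N=1$, take
$\psi=0$.) Let $c=w_k-\psi(\lambda_k)$, and choose $s>0$ with
$s|c|\le\vare$. The function
\[
\frac{(\phi+scg)+s\psi}{1+s}
\]
takes the value $w_i$ at $\lambda_i$ for every $i$, including $i=k$, and
its norm is at most $(1+s\|\psi\|)/(1+s)<1$. This contradicts
extremality, and proves (iii).
\end{proof}

\noindent
{\bf Example.} Without minimality, the set $\Lambda$ cannot be omitted
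from Theorem~\ref{main}. Take the nodes $(0,0)$, $(\frac12,\frac12)$,
$(\frac12,-\frac12)$ and the values $0,\frac12,0$. One solution is
$\phi=(z_1+z_2)/2$. Schwarz's lemma shows that every solution sends
$(\zeta,\zeta)$ to $\zeta$, so the problem is extremal and $\U$ contains
the diagonal of $\D^2$. On the other hand,
$|\phi|+\frac18|z_1-z_2|^2\le1$ on $\T^2$, so $(z_1-z_2)^2\in I$. By
(ii), $\U$ consists of the diagonal and the isolated point
$(\frac12,-\frac12)$.

\end{document}
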